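# A complete stability criterion for compact Bismut-flat manifolds under generalized Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide the dynamical stability of every compact Bismut-flat manifold under generalized Ricci flow, with no symmetry or integrability assumption. Such a manifold is stable if and only if an explicit cubic form vanishes on a finite-dimensional space of holonomy intertwiners. We also find the sharp rate of convergence and classify all nearby steady solitons. Every nonabelian compact Lie group turns out to be unstable, although it is linearly stable. In dimension three, the only unstable Bismut-flat manifolds are $S^3$ and $\mathbb{RP}^3$.

## 1. Introduction

### 1.1 Setting

Let $M$ be a closed connected manifold with a closed 3-form $H_0$. A *pair* $(g,b)$ consists of a metric and a 2-form, and we put $H=H_0+db$. Norms are full tensor norms. The generalized Ricci flow is
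$$\partial_tg=-2\operatorname{Rc}+\tfrac12H^2,\qquad \partial_tb=-d^*H. \tag{1}$$
For a function $f$, set
$$\operatorname{Ric}_f=\operatorname{Rc}-\tfrac14H^2+\nabla^2f-\tfrac12(d^*H+i_{\nabla f}H),\qquad R_f=R-\tfrac1{12}|H|^2+2\Delta f-|\nabla f|^2 .$$
The functional $\mathcal F=\int R_fe^{-f}dV$ has first variation ([OSW], [GS, Lemma 6.7])
$$\delta\mathcal F=\int\Big[-\langle \operatorname{Ric}_f,\delta g-\delta b\rangle+R_f\big(\tfrac12\operatorname{tr}\delta g-\delta f\big)\Big]e^{-f}dV. \tag{2}$$
Its minimum subject to $\int e^{-f}dV=1$ is $\lambda(g,b)$, the lowest eigenvalue of $-4\Delta+R-\frac1{12}|H|^2$. A *soliton* is a critical point of $\lambda$, that is, a pair with $\operatorname{Ric}_f=0$ for the minimizer $f$.

A *gauge transformation* is a map $(g,b)\mapsto(\varphi^*g,\varphi^*b+\beta)$, where $\varphi$ is a diffeomorphism and $\varphi^*H_0=H_0+d\beta$. It preserves $\lambda$. For any smooth family $f_t$, solutions of
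$$\partial_t(g-b)=-2\operatorname{Ric}_{f_t} \tag{3}$$
differ from solutions of (1) by time-dependent gauge transformations.

A soliton is *linearly stable* if the Hessian of $\lambda$ is nonpositive there. It is *dynamically stable* if every $C^\infty$-neighbourhood $\mathcal U$ contains a neighbourhood $\mathcal V$ with the following property: each flow starting in $\mathcal V$ exists for all time and, after gauge transformations, stays in $\mathcal U$ and converges smoothly to a soliton.

The Bismut connections are $\nabla^\pm=\nabla\pm\frac12g^{-1}H$. Throughout, $(g_0,H_0)$ is *Bismut-flat*, meaning that $\nabla^+$ is flat. We write $g_0=\langle\,,\rangle$ and $\lambda_0=\lambda(g_0,0)$. By the Cartan–Schouten theorem ([AF], [GS, Theorem 3.54]), $\nabla^-$ is also flat, $\nabla^\pm H_0=0$, and
$$\langle X\times Y,Z\rangle=H_0(X,Y,Z)$$
defines a Lie bracket on each tangent space, for which $g_0$ is invariant.

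### 1.2 Previous results

* Lee [L1] proved that Bismut-flat Einstein manifolds satisfying a spectral condition are linearly stable, and that this covers dimension three. The Łojasiewicz argument in [L1] shows that local maxima of $\lambda$ are dynamically stable.
* Lee [L2] proved that all compact Bismut-flat manifolds are linearly stable, and identified their infinitesimal solitonic deformations. On $S^3$ he showed that some deformations are obstructed at second order, while Streets' solitons [St] give integrable ones.
* Lee [L3] proved that linear stability implies dynamical stability, with exponential convergence, if all infinitesimal deformations are integrable.
* Fusi, Lafuente and Stanfield [FLS] proved that the standard Bismut-flat pairs on compact simply connected semisimple groups are stable *among left-invariant pairs*. They also gave the first unstable Bismut-flat examples, on products of two copies of a simple group.
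* Chen, Yu, Chen and Ni [CYCN] proved that on a compact simple group every *left-invariant* flow in the Cartan class converges to the standard pair.

These results do not decide stability under arbitrary perturbations when there are obstructed deformations.

### 1.3 Results

Let
$$K=\{A\in\Gamma(\operatorname{End}TM):\ \nabla^-_X(AY)=A\nabla^+_XY\ \text{ for all }X,Y\}.$$
Evaluation at a point identifies $K$ with the space of intertwiners between the two holonomy representations of $\pi_1(M)$. It is the space of essential infinitesimal solitonic deformations of [L2]. For $A\in K$ and an orthonormal basis $e_i$, the number
$$T(A)=\sum_{i,j,k}H_0(e_i,e_j,e_k)\,H_0(Ae_i,Ae_j,Ae_k)$$
does not depend on the point. Call $A$ *toral* if the images of $A$ and of its transpose $A^t$ are both abelian for $\times$. Toral elements satisfy $T(A)=0$.

**Theorem A.** *A compact Bismut-flat manifold is dynamically stable if and only if $T\equiv0$ on $K$. More precisely, exactly one of the following holds, with convergence understood up to gauge.*

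**(I)** *Every element of $K$ is toral. Then $(g_0,0)$ is dynamically stable, and nearby flows converge exponentially.*

**(II)** *$T\equiv0$ on $K$, but some element of $K$ is not toral. Then $(g_0,0)$ is dynamically stable. Nearby flows satisfy $\lambda_0-\lambda=O(t^{-2})$. They converge at rate $O(t^{-1/2})$ in $L^2$, and at rate $O(t^{-1/2+\eta})$ in $C^m$ for all $m$ and all $\eta>0$. Some flow converges to $(g_0,0)$ with distance $\asymp t^{-1/2}$ and $\lambda_0-\lambda\asymp t^{-2}$.*

**(III)** *$T\not\equiv0$ on $K$. Then $(g_0,0)$ is not dynamically stable. Some ancient flow converges smoothly to it as $t\to-\infty$, with distance $\asymp|t|^{-1}$ and $\lambda-\lambda_0\asymp|t|^{-3}$.*

For $\Phi\in\Gamma(\operatorname{End}TM)$ with pointwise operator norm $\|\Phi\|<1$, define a pair by
$$(g_\Phi+b_\Phi)(X,Y)=\langle(1-\Phi)(1+\Phi)^{-1}X,Y\rangle. \tag{4}$$
This Cayley transform parametrizes all pairs, and $\Phi=0$ corresponds to $(g_0,0)$.

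**Theorem B.** *Let $(M,g_0,H_0)$ be compact and Bismut-flat.*

1. *If $A\in K$ is toral and $\|A\|<1$, then $(g_A,b_A)$ is a soliton with $\lambda=\lambda_0$. Conversely, every soliton sufficiently close to $(g_0,0)$ is gauge equivalent to one of these, with $A$ small.*
2. *An element of $K$ is tangent, in the chart (4), to a smooth curve of solitons if and only if it is toral.*
3. *Suppose $b_2(M)=0$, and let $\mathcal A$ be the group of isometries of $g_0$ preserving $H_0$. Two sufficiently small elements of $K$ give gauge equivalent pairs if and only if they lie in the same $\mathcal A$-orbit.*

**Corollary C.** *The round $S^3$ and $\mathbb{RP}^3$, with their Bismut-flat torsion, are of type (III). Every other closed Bismut-flat three-manifold is of type (I).*

**Corollary D.** *Let $G$ be a compact connected Lie group with a bi-invariant metric and its Cartan 3-form.*

1. *For a finite subgroup $\Gamma$, the quotient $\Gamma\backslash G$ is dynamically stable if and only if the centralizer $\mathfrak g^\Gamma$ is abelian. If $G$ is nonabelian and $\mathfrak g^\Gamma$ is abelian of dimension at least 2, the quotient is of type (II).*
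2. *If $G$ is nonabelian, it is unstable. Moreover, there are pairs arbitrarily $C^\infty$-close to $(g_0,0)$ whose flow becomes singular in finite time.*
3. *If $G$ is semisimple of rank $r$, the solitons near $(g_0,0)$ are parametrized, up to gauge, by a neighbourhood of $0$ in $\mathbb R^{r^2}$ modulo a finite linear group. All of them except $(g_0,0)$ are linearly unstable.*

An example of type (II) is $\mathbb Z_3\backslash SU(3)$, where $\mathbb Z_3$ is generated by $\operatorname{diag}(1,e^{2\pi i/3},e^{4\pi i/3})$. It is stable but lies outside the scope of [L3].

Corollary C shows that the implication from linear to dynamical stability, as stated in [L1, Theorem 1.8] and applied in [L2], fails already on $S^3$. The correct hypothesis there is local maximality of $\lambda$, as in [L3]. There is no conflict with the stability results of [FLS, CYCN], because the unstable directions at a standard pair are not left-invariant.

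**Credit for ideas.** On a group, the pairs $(g_A,b_A)$ with $A\in K$ are known in physics as current–current or $\lambda$-deformations of WZW models [Sf]. Their flow and $C$-function were computed in [ISS, SSS], and their invariance under the flow is an instance of [SV]. The toral solitons are the backgrounds of [HS, FR], and torality is the Chaudhuri–Schwartz criterion [CS] of conformal field theory. I therefore claim no novelty for Section 2 or for the explicit solution in Section 7, although I prove both. Instability through a third variation goes back to Kröncke [Kr], and slow convergence to Adams–Simon [AS].

What is new is the proof that this finite-dimensional family controls all perturbations (Section 3), the classification of nearby solitons (Section 4), the sharp gradient inequality (Section 5), and the resulting stability classification.

## 2. An invariant family

### 2.1 Frame formulas

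On $TM\oplus T^*M$ use the standard pairing and the Dorfman bracket:
$$(X+\xi,Y+\eta)=\tfrac12(\xi(Y)+\eta(X)),\qquad [X+\xi,Y+\eta]=[X,Y]+L_X\eta-i_Yd\xi+i_Yi_XH_0 .$$
Put $\Omega(s,s',s'')=([s,s'],s'')$. By the Courant algebroid axioms, $\Omega$ is totally skew on sections whose mutual pairings are constant.

Given a pair $(g,b)$, let $\sigma_\pm X=X+(\pm g+b)(X,\cdot)$. Expanding the bracket gives, for signs $\epsilon_1,\epsilon_2,\epsilon_3$,
$$\begin{aligned}2\Omega(\sigma_{\epsilon_1}X,\sigma_{\epsilon_2}Y,\sigma_{\epsilon_3}Z)={}&(\epsilon_2+\epsilon_3)g(\nabla_XY,Z)-(\epsilon_1+\epsilon_3)g(\nabla_YX,Z)\\&+(\epsilon_1+\epsilon_2)g(\nabla_ZX,Y)+H(X,Y,Z).\end{aligned} \tag{5}$$
In particular,
$$\Omega(\sigma_-X,\sigma_+Y,\sigma_+Z)=g(\nabla^+_XY,Z),\qquad \Omega(\sigma_+X,\sigma_-Y,\sigma_-Z)=-g(\nabla^-_XY,Z). \tag{6}$$

Let $\operatorname{div}_fX=\operatorname{div}X-Xf$. This is the divergence with respect to $e^{-f}dV$.

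**Lemma 1.** *For all vector fields $X,Y$,*
$$\operatorname{Ric}_f(X,Y)=\operatorname{div}_f(\nabla^+_XY)-X(\operatorname{div}_fY)-\operatorname{tr}\big(Z\mapsto\nabla^+_{\nabla^-_ZX}Y\big). \tag{7}$$
*If $U_i$ is a local orthonormal frame with $\operatorname{div}_fU_i=0$, then*
$$R_f=\tfrac16\sum\Omega(\sigma_+U_i,\sigma_+U_j,\sigma_+U_k)^2-\tfrac12\sum|\nabla^+U_j|^2. \tag{8}$$

*Proof.* Since $[Z,X]=\nabla^-_ZX-\nabla^+_XZ$, the curvature of $\nabla^+$ is
$$R^+(Z,X)Y=\nabla^+_Z\nabla^+_XY-\big(\nabla^+_X\nabla^+_ZY-\nabla^+_{\nabla^+_XZ}Y\big)-\nabla^+_{\nabla^-_ZX}Y.$$
The trace over $Z$ of the left side is $(\operatorname{Rc}-\frac14H^2-\frac12d^*H)(X,Y)$ [GS, Proposition 3.18]. This proves (7) for $f=0$. A general $f$ adds $(\nabla^+_Xdf)(Y)=(\nabla^2f-\frac12i_{\nabla f}H)(X,Y)$ to both sides.

For (8), put $\Gamma_{ijk}=g(\nabla_{U_i}U_j,U_k)$. The hypothesis gives $\sum\nabla_{U_j}U_j=-\nabla f$ and $\sum U_j(\operatorname{div}U_j)=\Delta f-|\nabla f|^2$. Summing the classical case of (7), with no torsion or weight, over $X=Y=U_j$ yields
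$$R+2\Delta f-|\nabla f|^2=-\sum\Gamma_{ijk}\Gamma_{kji}.$$
By (5), the right side of (8) is $\frac16|\Theta+\frac12H|^2-\frac12|\Gamma+\frac12H|^2$, where $\Theta_{ijk}=\Gamma_{ijk}+\Gamma_{jki}+\Gamma_{kij}$. Now use $|\Theta|^2=3|\Gamma|^2-6\sum\Gamma_{ijk}\Gamma_{kji}$ and $\langle\Theta,H\rangle=3\langle\Gamma,H\rangle$. ∎

### 2.2 The Cayley chart

Write $X^\pm=X\pm g_0(X,\cdot)$. For the pair (4),
$$\sigma_+(1+\Phi)x=x^++(\Phi x)^-,\qquad \sigma_-(1+\Phi^t)y=(\Phi^ty)^++y^- . \tag{9}$$
Hence $|(1+\Phi)x|^2_{g_\Phi}=|x|^2-|\Phi x|^2$, and likewise for $\Phi^t$. A variation $\dot\Phi$ satisfies
$$(\dot g-\dot b)\big((1+\Phi^t)y,(1+\Phi)x\big)=-2\langle\dot\Phi x,y\rangle. \tag{10}$$

Let $\mu$ be the volume measure of $g_0$, normalized to total mass 1. Define $f_\Phi$ by $e^{-f_\Phi}dV_{g_\Phi}=d\mu$. For a function $u$, put $f=f_\Phi+u$ and
$$J(\Phi,u)=\frac{\mathcal F(g_\Phi,b_\Phi,f)}{\int e^{-u}d\mu},\qquad \langle\rho(\Phi,u)x,y\rangle=\operatorname{Ric}_f\big((1+\Phi^t)y,(1+\Phi)x\big).$$
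Then $\lambda(\Phi)=\min_uJ(\Phi,u)$, and by (10) equation (3) reads $\dot\Phi=\rho$. Formula (2) becomes
$$DJ_{(\Phi,u)}(\psi,v)=\frac{\int\big[2\langle(1-\Phi\Phi^t)^{-1}\rho\,(1-\Phi^t\Phi)^{-1},\psi\rangle-v(R_f-J)\big]e^{-u}d\mu}{\int e^{-u}d\mu}. \tag{11}$$

From now on, $x,x_i,\dots$ denote local $\nabla^+$-parallel fields of the background, and $y,y_i,\dots$ denote local $\nabla^-$-parallel fields. All of them are Killing, so they preserve $\mu$. An endomorphism $A$ lies in $K$ exactly when all the functions $\langle Ax,y\rangle$ are locally constant.

By (5), (6) and skewness, $\Omega$ vanishes on triples that mix sections $x^+$ and $y^-$, while
$$\Omega(x_1^+,x_2^+,x_3^+)=-H_0(x_1,x_2,x_3),\qquad\Omega(y_1^-,y_2^-,y_3^-)=-H_0(y_1,y_2,y_3). \tag{12}$$
These are constants.

### 2.3 The functional on $K$

For $S\in\operatorname{End}(T_pM)$ define
$$n(S)=\sum_{i,j}\Big(\tfrac12|Se_i\times Se_j|^2+\tfrac13|S^t(Se_i\times Se_j)|^2\Big),\qquad N(S)=n(S)+n(S^t).$$
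Thus $N\ge0$, with equality exactly when $S$ is toral.

**Proposition 2.** *Let $A\in K$ with $\|A\|<1$. Put $B=A(1-A^tA)^{-1}\in K$ and $S=A(1-A^tA)^{-1/2}\in K$.*

*(a) The function $R_{f_A}$ is constant, $f_A$ is the minimizer, and $\Lambda(A):=\lambda(g_A,b_A)$ is given by*
$$\Lambda(A)=\lambda_0-\tfrac23T(B)-N(S). \tag{13}$$

*(b) We have $\rho(A,0)\in K$. Hence solutions of the ODE*
$$\dot A=\rho(A,0)=\tfrac12(1-AA^t)\,\nabla\Lambda(A)\,(1-A^tA) \tag{14}$$
*on $K$ solve (3).*

*(c) If $A$ is toral, then $\rho(A,0)=0$.*

*Proof.* By singular value decomposition, there are local parallel orthonormal frames with $Ax_i=\tanh(\tau_i)\,y_i$ for constants $\tau_i\geq0$. Put
$$s_i=\sinh\tau_i,\quad c_i=\cosh\tau_i,\quad p_{ijk}=H_0(x_i,x_j,x_k),\quad q_{ijk}=H_0(y_i,y_j,y_k).$$
The frames $U_i=c_ix_i+s_iy_i$ and $V_i=s_ix_i+c_iy_i$ are $g_A$-orthonormal and preserve $\mu$. By (9), $\sigma_+U_i=c_ix_i^++s_iy_i^-$ and $\sigma_-V_i=s_ix_i^++c_iy_i^-$. So (6) and (12) give, for the connections of $(g_A,b_A)$,
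$$\begin{aligned}\Omega(\sigma_+U_i,\sigma_+U_j,\sigma_+U_k)&=-(p_{ijk}c_ic_jc_k+q_{ijk}s_is_js_k),\\ \omega_{ijk}:=g_A(\nabla^+_{V_i}U_j,U_k)&=-(p_{ijk}s_ic_jc_k+q_{ijk}c_is_js_k),\\ \omega'_{ijk}:=g_A(\nabla^-_{U_i}V_j,V_k)&=p_{ijk}c_is_js_k+q_{ijk}s_ic_jc_k.\end{aligned}$$

(a) By (8), $R_{f_A}$ is constant. Thus $e^{-f_A/2}$ is a positive eigenfunction of the Schrödinger operator, and $R_{f_A}=\lambda$. Symmetrize $\sum\omega_{ijk}^2$ in (8) and write $z_i=s_i^2$. Since $\lambda_0=\frac16\sum p_{ijk}^2$, expansion gives
$$\Lambda=\lambda_0-\tfrac23\sum p_{ijk}q_{ijk}\,s_ic_i\,s_jc_j\,s_kc_k-\tfrac16\sum(p_{ijk}^2+q_{ijk}^2)(3z_iz_j+2z_iz_jz_k). \tag{15}$$
As $Bx_i=s_ic_iy_i$ and $Sx_i=s_iy_i$, this is (13).

(b) For $X=V_l$ and $Y=U_j$, the first two terms on the right of (7) vanish. Therefore
$$c_jc_l\langle\rho x_j,y_l\rangle=\operatorname{Ric}_{f_A}(V_l,U_j)=-\sum_{i,k}\omega'_{ilk}\,\omega_{kji}. \tag{16}$$
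This is constant, so $\rho\in K$. The second equality in (14) now follows from (11).

(c) If $A$ is toral, then $p_{ijk}=q_{ijk}=0$ whenever two of $\tau_i,\tau_j,\tau_k$ are nonzero. So $\omega'_{ilk}\ne0$ forces $\tau_i\neq0$, whereas $\omega_{kji}\neq0$ forces $\tau_i=0$. Every term of (16) vanishes. ∎

## 3. The family controls all perturbations

In this section, divergences refer to $g_0$. Define the slice
$$\Sigma=\{\psi:\ \operatorname{div}(\psi x)=\operatorname{div}(\psi^ty)=0\text{ for all local parallel }x,y\}.$$
It contains $K$. We need the following version of the slice theorem (compare [L1, L3]). Fix $\alpha\in(0,1)$.

**Lemma 3.** *There is a $C^1$ map from a $C^5$-neighbourhood of $\Phi=0$ to $\Sigma\cap C^{2,\alpha}$ which is the identity on $\Sigma$ and sends each pair to a gauge equivalent pair. The diffeomorphism involved is of class $C^{3,\alpha}$.*

*Proof.* Let $\zeta=(Z,\xi)$ be a small $C^{3,\alpha}$ section of $TM\oplus T^*M$, and put $\varphi_Z(p)=\exp_pZ$. The homotopy $\exp(sZ)$ gives a 2-form $\beta_Z$, depending smoothly on the 1-jet of $Z$, with $\varphi_Z^*H_0=H_0+d\beta_Z$. Set
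$$\zeta\cdot(g,b)=(\varphi_Z^*g,\ \varphi_Z^*b+\beta_Z+d\xi).$$
This is a $C^1$ map $C^{3,\alpha}\times C^5\to C^{2,\alpha}$. In the chart (4), its $\zeta$-derivative $\mathcal D$ at the origin satisfies
$$-2\langle(\mathcal D\zeta)x,y\rangle=(L_Zg_0+i_ZH_0+d\xi)(x,y)=x\langle Z+\xi^\sharp,y\rangle+y\langle Z-\xi^\sharp,x\rangle .$$
Integration by parts gives $\ker\mathcal D^*=\Sigma$.

Let $d_0w=(0,dw)$ for functions $w$. Then $\mathcal Dd_0=0$, and the kernel of the symbol of $\mathcal D$ is the image of the symbol of $d_0$. So $\mathcal D^*\mathcal D+d_0d_0^*$ is elliptic. By Hodge theory, $\mathcal D^*\mathcal D$ maps any closed complement $\mathcal W$ of $\ker\mathcal D$ in $C^{3,\alpha}$ isomorphically onto $(\ker\mathcal D)^\perp\cap C^{1,\alpha}$.

The implicit function theorem now gives a unique small $\zeta(\Phi)\in\mathcal W$ with $\mathcal D^*(\zeta(\Phi)\cdot\Phi)=0$, and $\zeta(\Phi)$ is $C^1$ in $\Phi$. By uniqueness, $\zeta(\Phi)=0$ for $\Phi\in\Sigma$. ∎

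Let $\bar\nabla$ be the flat connection on $\operatorname{End}TM$ that differentiates the components $\langle\psi x,y\rangle$. Its kernel is $K$. The next lemma is a form of the second variation formula of [L2].

**Lemma 4.** *For $\psi,\psi'\in\Sigma$,*
$$D^2J_{(0,0)}\big((\psi,v),(\psi',v')\big)=-2\int\langle\bar\nabla\psi,\bar\nabla\psi'\rangle d\mu+2\int\langle\nabla v,\nabla v'\rangle d\mu .$$

*Proof.* Take $(\Phi,u)=(s\psi,sv)$, and put $X=(1+\Phi^t)y$, $Y=(1+\Phi)x$ and $W=\psi^ty$. At $s=0$, both $\nabla^+Y$ and $\nabla^-X$ vanish, so the last term of (7) is $O(s^2)$. By (6) and (9), the derivative of $g_\Phi(\nabla^+_XY,(1+\Phi)x')$ at $s=0$ is
$$\Omega(W^+,x^+,x'^+)+\Omega(y^-,(\psi x)^-,x'^+)+\Omega(y^-,x^+,(\psi x')^-).$$
By (5), the first term is $-dW^\flat(x,x')$. The other two are components of $\nabla^-y$, so they vanish. Since $x$ is Killing, the derivative of $\nabla^+_XY$ is therefore $\nabla\langle W,x\rangle-[x,W]$. Now (7) gives
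$$\langle\dot\rho x,y\rangle=\Delta\langle\psi x,y\rangle-x(\operatorname{div}\psi^ty)-y(\operatorname{div}\psi x)+y(xv).$$

The two middle terms vanish for $\psi\in\Sigma$. The pairing of the last term with $\psi'\in\Sigma$ is $\sum_i(\psi'x_i)(x_iv)=\operatorname{div}(\psi'\nabla v)$, which integrates to zero. By (11), this proves the formula when $v'=0$. The remaining term comes from
$$J(0,u)=\lambda_0+\frac{\int|\nabla u|^2e^{-u}d\mu}{\int e^{-u}d\mu}.\qquad∎$$

For a pair with minimizer $f$, put $\varepsilon=\|\operatorname{Ric}_f\|_{L^2(e^{-f}dV)}$. This number is gauge invariant.

**Proposition 5.** *Let $\Phi\in\Sigma$ be sufficiently small in $C^{2,\alpha}$. Write $\Phi=A+\psi$ with $A\in K$ and $\psi\perp K$ in $L^2(\mu)$. Then*
$$\|\psi\|_{H^1}\le C\varepsilon,\qquad|\nabla\Lambda(A)|\le C\varepsilon,\qquad \Lambda(A)-C\varepsilon^2\le\lambda(\Phi)\le\Lambda(A).$$

*Proof.* Let $u$ be the minimizer of $J(\Phi,\cdot)$ with $\int u\,d\mu=0$. By simplicity of the lowest eigenvalue and elliptic regularity, $u$ is small in $C^1$. We use three facts.

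First, after one integration by parts, the numerator and denominator of $J$ are integrals of smooth functions of the 1-jet of $(\Phi,u)$. Hence $D^2J_0$ is bounded on $H^1$, and for $z$ small in $C^1$,
$$|D^2J_z(w,w')-D^2J_0(w,w')|\le C\|z\|_{C^1}\|w\|_{H^1}\|w'\|_{H^1}. \tag{17}$$

Second, Proposition 2 shows that $R_{f_A}=J(A,0)$ and that $(1-AA^t)^{-1}\rho(A,0)(1-A^tA)^{-1}$ lies in $K$. So (11) gives the exact identity
$$DJ_{(A,0)}(\psi,v)=0\quad\text{for every }v. \tag{18}$$

Third, $R_f=J$ at $(\Phi,u)$, so (11) gives
$$|DJ_{(\Phi,u)}(\psi',v)|\le C\varepsilon\|\psi'\|_{L^2}\quad\text{for all }\psi',v. \tag{19}$$

Test the derivative of $J$ on $(\psi,-u)$. By (18) and (19),
$$-C\varepsilon\|\psi\|_{L^2}\le\int_0^1D^2J_{(A+s\psi,su)}\big((\psi,u),(\psi,-u)\big)\,ds .$$
By Lemma 4, (17), and the Poincaré inequalities for $\psi\perp\ker\bar\nabla$ and for $u$, the right side is at most $-c(\|\psi\|_{H^1}^2+\|u\|_{H^1}^2)$. Hence
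$$\|\psi\|_{H^1}+\|u\|_{H^1}\le C\varepsilon .$$

Taylor's formula at $(A,0)$, together with (18), now gives $|\lambda(\Phi)-\Lambda(A)|\le C\varepsilon^2$. In the direction $(\psi,0)$ it gives
$$\lambda(\Phi)\le J(A+\psi,0)\le\Lambda(A)-c\|\psi\|^2_{H^1}.$$
Finally, for $A'\in K$,
$$d\Lambda_A(A')=DJ_{(A,0)}(A',0)=DJ_{(\Phi,u)}(A',0)+O(\varepsilon|A'|)=O(\varepsilon|A'|).\qquad∎$$

## 4. Proof of Theorem B

**Part 1.** The first assertion is Proposition 2(a),(c). For the converse, move a nearby soliton into $\Sigma$ by Lemma 3. It has $\varepsilon=0$, so by Proposition 5 it becomes a small critical point $A\in K$ of $\Lambda$. The gauge transformation is smooth, because an isometry between smooth metrics is smooth.

The function $\Lambda$ is real analytic. By the classical Łojasiewicz gradient inequality, its critical points near $0$ satisfy $\Lambda=\lambda_0$.

Now vary $A$ by replacing $B$ with $rB$. Since $z_i(1+z_i)$ is the square of a singular value of $B$, at $r=1$ we have
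$$\frac{dz_i}{dr}=\frac{2z_i(1+z_i)}{1+2z_i}\ge\frac53z_i\qquad\text{when } z_i\le\tfrac14 .$$
By (15), $dN/dr\ge\frac{10}3N$. As $T$ is cubic,
$$0=\frac{d\Lambda}{dr}-3(\Lambda-\lambda_0)=-\frac{dN}{dr}+3N\le-\tfrac13N .$$
So $N(S)=0$. Thus $S$ is toral, and so is $A$.

**Part 2.** If $A$ is toral, then $s\mapsto sA$ is a curve of solitons. Conversely, take a curve of solitons through $0$ with velocity $A\in K$, and apply the map of Lemma 3. The differential of that map at $0$ fixes $A$. By Part 1, we obtain toral elements $A_s$ with $A_s/s\to A$. The toral elements form a closed cone, so $A$ is toral.

**Part 3.** The construction (4) is $\mathcal A$-equivariant, which gives one direction. Suppose the other fails. Then there are $A_\nu,A'_\nu\to0$ in different orbits whose pairs are related by gauge transformations with diffeomorphisms $\varphi_\nu$.

The $\varphi_\nu$ are isometries between smoothly converging metrics, so a subsequence converges smoothly to an element of the compact Lie group $\mathcal A$. By the inverse function theorem on $\mathcal A$, we may write $\varphi_\nu=\varphi_{Z_\nu}\circ a_\nu$, where $a_\nu\in\mathcal A$, $Z_\nu\to0$ and $Z_\nu\perp\operatorname{Lie}\mathcal A$. After moving $A'_\nu$ within its orbit, we may assume $a_\nu=\mathrm{id}$. Since $b_2=0$, we then have $A'_\nu=(Z_\nu,\xi_\nu)\cdot A_\nu$ with $\xi_\nu$ coexact and $\xi_\nu\to0$.

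The kernel of $\mathcal D$ consists of the $(Z,\xi)$ with $Z\in\operatorname{Lie}\mathcal A$ and $d\xi=-i_ZH_0$. Every $Z\in\operatorname{Lie}\mathcal A$ occurs, because $b_2=0$. So
$$\mathcal W=\{(Z,\xi):Z\perp\operatorname{Lie}\mathcal A,\ \xi\text{ coexact}\}$$
is a closed complement of $\ker\mathcal D$. Both $A_\nu$ and $A'_\nu$ lie in $\Sigma$, so the uniqueness in the proof of Lemma 3 gives $(Z_\nu,\xi_\nu)=0$ for large $\nu$. This is a contradiction. ∎

## 5. A sharp gradient inequality

Let $\mathfrak g$ be a Lie algebra with an invariant inner product. For $X,Y\in\mathfrak g^m$ put
$$F(X)=([X_i,X_j])_{i,j},\qquad dF_X(Y)=([X_i,Y_j]+[Y_i,X_j])_{i,j}.$$

**Lemma 6.** *There is a constant $C$ such that for every $X$ there is a $Y$ with*
$$|Y|\le C|F(X)|^{1/2},\qquad |dF_X(Y)-F(X)|\le\tfrac12|F(X)| .$$

*Proof.* If $F(X)=0$, take $Y=0$. Otherwise scale to $|F(X)|=1$. Arguing by contradiction, it suffices to prove the following claim.

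*If $F(X^\nu)$ is bounded, then along a subsequence there are bounded $Y^\nu$ with $dF_{X^\nu}(Y^\nu)-F(X^\nu)\to0$.*

We use induction on $\dim\mathfrak g$ and drop the index $\nu$. The central components of $X$ play no role, so we discard them. If $X$ is then bounded along a subsequence, take $Y=X/2$. This covers abelian $\mathfrak g$.

Otherwise we may assume $R=|X_1|=\max_i|X_i|\to\infty$. After conjugating, $X_1$ lies in a fixed Cartan subalgebra, and along a subsequence $X_1/R\to z$ with $z$ noncentral. The centralizer $\mathfrak l$ of $z$ is a proper subalgebra containing $X_1$. The map $\operatorname{ad}X_1$ preserves $\mathfrak l$ and $\mathfrak l^\perp$, and $|[X_1,w]|\ge cR|w|$ for $w\in\mathfrak l^\perp$.

Decompose $X=X'+X''$ along $\mathfrak l\oplus\mathfrak l^\perp$. Since the $[X_1,X_j]$ are bounded, $X''=O(1/R)$. Hence
$$F(X)=F(X')+dF_{X'}(X'')+o(1).$$
The term $dF_{X'}(X'')$ is bounded, so $F(X')$ is bounded. By induction, along a subsequence there are bounded $Y'\in\mathfrak l^m$ with $dF_{X'}(Y')=F(X')+o(1)$. For $Y=Y'+X''$ we get
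$$dF_X(Y)=dF_{X'}(Y')+dF_{X'}(X'')+o(1)=F(X)+o(1).\qquad∎$$

**Lemma 7.** *Near $0\in K$, we have $|\nabla(N|_K)|\ge cN^{3/4}$.*

*Proof.* Work first on all of $\operatorname{End}(T_pM)$, identifying $S$ with the tuple $X_i=Se_i$. Then $n(S)=\frac12|F|^2+\frac13|S^tF|^2$. Take $Y$ from Lemma 6, and note that $|Y|\le C|S|$. For small $S$,
$$dn_S(Y)\ge\tfrac12|F|^2-C|S|^2|F|^2\ge\tfrac14|F|^2 .$$
Hence $|\nabla n|\ge c|F|^{3/2}\ge c'n^{3/4}$. The same holds for $\tilde n(S)=n(S^t)$.

The two gradients cannot cancel. Indeed, $n(S)=h(SS^t)$, where
$$h(P)=\big\langle H_0,\big(P\otimes P\otimes(\tfrac12+\tfrac13P)\big)H_0\big\rangle .$$
For $P,Q\ge0$ we have $dh_P(Q)\ge0$, so the gradient $h'(P)$ is positive semidefinite. Therefore
$$\langle\nabla n,\nabla\tilde n\rangle=4\operatorname{tr}\big(S^th'(SS^t)S\;h'(S^tS)\big)\ge0 .$$
It follows that $|\nabla N|^2\ge|\nabla n|^2+|\nabla\tilde n|^2\ge cN^{3/2}$.

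Finally, the holonomy group of $\bar\nabla$ acts on $\operatorname{End}(T_pM)$ by isometries preserving $N$, and its fixed space is $K$. So at points of $K$ the gradient $\nabla N$ lies in $K$, and it equals $\nabla(N|_K)$. ∎

**Proposition 8.** *Suppose $T\equiv0$ on $K$. Put $\theta=\frac12$ in case (I) and $\theta=\frac34$ in case (II). On a $C^5$-neighbourhood of $(g_0,0)$,*
$$\lambda\le\lambda_0\qquad\text{and}\qquad(\lambda_0-\lambda)^\theta\le C\varepsilon .$$

*Proof.* By Lemma 3, we may assume $\Phi=A+\psi\in\Sigma$. Since $B\in K$, formula (13) reads $\Lambda=\lambda_0-N(S)$. Proposition 5 gives
$$0\le\lambda_0-\lambda\le N(S)+C\varepsilon^2 .$$
In case (I), $N=0$ on $K$. In case (II), the map $A\mapsto S$ is a local diffeomorphism of $K$. So Lemma 7 and Proposition 5 give $N(S)^{3/4}\le C|\nabla\Lambda(A)|\le C\varepsilon$. ∎

## 6. Proof of Theorem A

### 6.1 Stability and upper bounds

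Given Proposition 8, we follow the usual Łojasiewicz argument [HM, L1]. We use these standard facts about (1):

* short-time existence, and continuous dependence on the initial data;
* a bound on $|\mathrm{Rm}|+|\nabla H|+|H|^2$ on $[0,t_*)$ bounds all covariant derivatives of $\mathrm{Rm}$ and $H$ on $[1,t_*)$, and the flow extends if $t_*<\infty$ [GS, Chapter 5].

Run the flow in the gauge (3), with $f_t$ the minimizer. Fix $k\ge5$ and a small $C^k$-ball $\mathcal B_\delta$ about $(g_0,0)$ on which Proposition 8 holds. For initial data sufficiently $C^\infty$-close to $(g_0,0)$, the solution stays in $\mathcal B_{\delta/4}$ on $[0,1]$. Let $[0,t_*)$ be the maximal interval on which it exists and stays in $\mathcal B_\delta$.

On $[1,t_*)$, all covariant derivatives of $\mathrm{Rm}$ and $H$ are uniformly bounded. Elliptic estimates for the eigenfunction $e^{-f/2}$ give the same for $f$, and hence for $\operatorname{Ric}_f$. Interpolation and Sobolev embedding then yield
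$$\|\operatorname{Ric}_f\|_{C^m(g(t))}\le C_{m,\eta}\,\varepsilon^{1-\eta}\qquad\text{for all $m$ and all }\eta\in(0,1). \tag{20}$$

Put $E=\lambda_0-\lambda\ge0$. By (2), $\dot E=-2\varepsilon^2$. If $E$ vanishes at some time, the solution is stationary from then on. While $E>0$, Proposition 8 gives $\varepsilon^{1-\eta}\le-C\dot E\,E^{-\theta(1+\eta)}$. So for $0\le\eta<\frac13$,
$$\int_t^{t_*}\varepsilon^{1-\eta}\,dt'\le C_\eta\, E(t)^{1-\theta(1+\eta)} . \tag{21}$$

On $\mathcal B_\delta$, the $C^k$ norms of $g(t)$ and $g_0$ are uniformly equivalent. If $E(0)$ is small enough, (20) and (21) therefore keep the solution in $\mathcal B_{\delta/2}$. Hence $t_*=\infty$.

The velocity is integrable in every $C^m(g(t))$. By the usual induction on $m$ with Gronwall's inequality, all these norms are uniformly equivalent to those of $g_0$. So the flow converges smoothly, and the limit has $\varepsilon=0$.

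Finally, $\dot E\le-cE^{2\theta}$. This gives exponential decay of $E$ in case (I), and $E=O(t^{-2})$ in case (II). Estimate (21) with $\eta=0$ gives the stated $L^2$ rate. Together, (20) and (21) give the $C^m$ rates.

### 6.2 Slow and ancient solutions

**Lemma 9.** *Let $V$ be a smooth vector field near $0$ in a Euclidean space, with $V(z)=\nabla P(z)+O(|z|^d)$. Assume that $P$ is a homogeneous polynomial of degree $d\ge3$ and that $P_*=\max_{|z|=1}P>0$. Then $V$ has an integral curve on $(-\infty,0]$ with*
$$|z(t)|\asymp(1+|t|)^{-1/(d-2)},\qquad P(z)\ge\tfrac12P_*|z|^d .$$

*Proof.* Put $r=|z|$ and $Q=P/r^d$. Along integral curves,
$$\dot r=r^{d-1}\big(d\cdot Q+O(r)\big),\qquad \dot Q=r^{-d}\big(|\nabla P|^2-(\partial_rP)^2\big)+O(r^{d-1})\ge-Cr^{d-1}.$$
Choose $r_0$ small. While $Q\ge P_*/2$ and $r\le r_0$, we have $\dot r\asymp r^{d-1}$ and $\dot Q\ge-C'\dot r$. We may assume $C'r_0<P_*/2$.

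A curve starting at a point with $Q=P_*$ and $r=1/\nu$ then keeps $Q>P_*/2$ until it reaches $r=r_0$. The time this takes tends to infinity with $\nu$. Translate the arrival time to $0$ and pass to a subsequential limit. The limit curve satisfies $Q\ge P_*/2$ and $\dot r\asymp r^{d-1}$ on $(-\infty,0]$, which gives the rate. ∎

By Proposition 2(b), solutions of (14) are generalized Ricci flows up to gauge. Since $K$ is finite-dimensional, the distance from $(g_A,b_A)$ to $(g_0,0)$ is $\asymp|A|$ in $L^2$ and in every $C^m$.

**Case (II).** The quartic part $N_4$ of $N$ is positive somewhere on $K$, and $\Lambda=\lambda_0-N_4+O(|A|^6)$. Apply Lemma 9 with $V=-\rho$, $P=\frac12N_4$ and $d=4$, and reverse time. This gives a flow with $|A|\asymp t^{-1/2}$ and $\lambda_0-\lambda\asymp t^{-2}$. In particular, the exponent $\frac34$ in Proposition 8 is optimal.

**Case (III).** Here $\Lambda=\lambda_0-\frac23T+O(|A|^4)$, and the odd polynomial $-T$ is positive somewhere. Lemma 9 with $V=\rho$, $P=-\frac13T$ and $d=3$ gives the ancient solution. It provides initial data arbitrarily close to $(g_0,0)$ with $\lambda>\lambda_0$. Since $\lambda$ is nondecreasing and all nearby solitons have $\lambda=\lambda_0$ by Theorem B, the pair $(g_0,0)$ is not dynamically stable. ∎

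## 7. Proofs of the corollaries

**Corollary C.** If $H_0=0$, every element of $K$ is toral. Otherwise, after scaling, $M=\Gamma\backslash S^3$ with $\Gamma\subset SO(4)$ acting freely, and $H_0$ is a nonzero multiple of the volume form. Write $\gamma\in\Gamma$ as $w\mapsto pwq^{-1}$ with $p,q$ unit quaternions. The two holonomy representations are $\gamma\mapsto\operatorname{Ad}p$ and $\gamma\mapsto\operatorname{Ad}q$, with values in $SO(3)$.

If $\Gamma\subset\{\pm1\}$, both are trivial. Then $K=\operatorname{End}(\mathbb R^3)$ and $T(\mathrm{Id})=|H_0|^2\neq0$, so $M$ is of type (III).

Now suppose that $K$ contains an element of rank at least 2. Then the two representations have a common subrepresentation of dimension at least 2. They are therefore isomorphic, because a rotation acts on the normal line of an invariant plane by its determinant on that plane.

So for every $\gamma$, the quaternion $q$ is conjugate to $\pm p$. This means $\gamma w=\pm w$ for some $w\in S^3$. Freeness gives $\gamma^2=1$, and then $\gamma=\pm1$. Hence, if $\Gamma\not\subset\{\pm1\}$, all elements of $K$ have rank at most 1 and are toral. ∎

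**Corollary D(1).** Replacing $H_0$ by $-H_0$ if necessary, we may assume that left-invariant fields are $\nabla^+$-parallel. On $\Gamma\backslash G$, the holonomy of $\nabla^+$ is trivial and that of $\nabla^-$ is $\operatorname{Ad}\Gamma$. Hence $K=\operatorname{Hom}(\mathfrak g,\mathfrak g^\Gamma)$.

If the subalgebra $\mathfrak g^\Gamma$ is abelian, then $T\equiv0$. Otherwise the orthogonal projection onto it has $T=\big|H_0|_{\mathfrak g^\Gamma}\big|^2>0$. If $\dim\mathfrak g^\Gamma\ge2$ and $\mathfrak g$ is nonabelian, some $A^t$ has nonabelian image. Now apply Theorem A.

**Corollary D(2).** Instability is the case $\Gamma=1$ of Part 1, where $K=\operatorname{End}\mathfrak g$. Let $\mathfrak s$ be a simple ideal, with orthogonal projection $\Pi$. On $\mathfrak s$ we have $H_0^2=\kappa g_0$ for some $\kappa>0$.

Take $A=-a\Pi$ with $a=\tanh\tau\in(0,1)$, and write $s=\sinh\tau$, $c=\cosh\tau$. In the proof of Proposition 2, choose frames adapted to $\mathfrak s\oplus\mathfrak s^\perp$ with $y_i=-x_i$ at the identity, so that $q_{ijk}=-p_{ijk}$. Then
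$$\omega_{ijk}=\omega'_{ijk}=-sc(c-s)\,p_{ijk}$$
for indices in $\mathfrak s$, and all other components vanish. By (16), this ray is invariant under (14), and
$$\dot a=\kappa s^2(c-s)^2=\frac{\kappa a^2}{(1+a)^2}.$$
This is the equation found in [ISS]. The solution tends to $0$ as $t\to-\infty$ and reaches $a=1$ in finite time. By (15), as $a\to1$,
$$\lambda=\lambda_0+\kappa\dim\mathfrak s\,\big(\tfrac23s^3c^3-s^4-\tfrac23s^6\big)=\tfrac14\kappa\dim\mathfrak s\;s^2+O(1)\longrightarrow\infty .$$
Since $\lambda$ is gauge invariant, the flow cannot be continued smoothly.

**Corollary D(3).** Here $b_2=0$ and $K=\operatorname{End}\mathfrak g$. An element of $\mathcal A$ fixing the identity induces an isometric automorphism of $\mathfrak g$. So the left and right translations have finite index in $\mathcal A$. They act on $K$ by $A\mapsto\operatorname{Ad}_pA\operatorname{Ad}_q^{-1}$.

Fix a Cartan subalgebra $\mathfrak t$ with Weyl group $W$. Every toral element is equivalent to an element of $\operatorname{End}\mathfrak t$, extended by zero. Tuples in $\mathfrak t$ that are conjugate under $G$ are conjugate under $W$. Apply this to the images of $A$ and $A^t$. It follows that two elements of $\operatorname{End}\mathfrak t$ are $\mathcal A$-equivalent exactly when they are related by the finite group generated by $W\times W$ and the isometric diagram automorphisms. Theorem B now gives the parametrization.

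For linear instability, use the coordinate $B$ of Proposition 2. Let $B_0\in\operatorname{End}\mathfrak t$ be small and nonzero. The roots span $\mathfrak t$, so there are roots $\alpha,\beta\in\mathfrak t$ with $|\langle B_0\alpha,\beta\rangle|\ge c|B_0|$, where $c>0$ is independent of $B_0$. Choose orthonormal bases $e,e'$ and $\tilde e,\tilde e'$ of their real root planes, with $e\times e'=\alpha$ and $\tilde e\times\tilde e'=\beta$.

Let $B_s$ agree with $B_0$ on $\{e,e'\}^\perp$, and set $B_se=s\tilde e$ and $B_se'=\pm s\tilde e'$. Then
$$T(B_s)=\pm6s^2\langle B_0\alpha,\beta\rangle .$$
Since $\mathfrak t$ is abelian, (15) gives $N\le C(s^2|B_0|^2+s^4)$. With the appropriate sign,
$$\Lambda-\lambda_0\ge s^2\big(4c|B_0|-C|B_0|^2\big)-Cs^4 .$$
For small $B_0\neq0$, the Hessian of $\lambda$ at this soliton therefore has a positive direction. ∎
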